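\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exact order of Witten zeta functions at negative odd integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Au proved that the Witten zeta function of a root system vanishes at negative odd integers to order at least the number of odd degrees of the Weyl group, and he conjectured equality. We prove equality at $s=-m$ for every root system of rank $n$ and every odd $m\geq C\log(n+1)$, where $C$ is an absolute constant.
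\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a root system of rank $n$ with $r$ positive roots. Its \textit{Witten zeta function} \cite{Witten,Zagier} is
$$\zeta_\Phi(s):=\sum_\rho(\dim\rho)^{-s},$$
summed over the irreducible representations of the corresponding simply-connected compact group. Kurokawa and Ochiai \cite{KO} predicted that $\zeta_\Phi(-2)=0$, and Au \cite[Theorem~1.2]{Au} proved much more. Let $\delta$ be the number of odd degrees of the Weyl group. For irreducible $\Phi$,
$$\delta=\begin{cases}\lfloor n/2\rfloor&\Phi=A_n,\\ 1&\Phi=D_n\text{ with }n\text{ odd},\\ 2&\Phi=E_6,\\ 0&\text{otherwise}.\end{cases}$$
Au showed that $\zeta_\Phi(s)$ has order at least $n$ at negative even integers, and at least $\delta$ at negative odd integers.

\begin{conjecture}[{\cite[Conjecture~1.3]{Au}}]\label{conj}
Both bounds are equalities.
\end{conjecture}

This article concerns the odd integers. Our main result is the following.

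\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every root system $\Phi$ of rank $n$ and every odd integer $m\geq C\log(n+1)$,
$$\ord_{s=-m}\zeta_\Phi(s)=\delta.$$
If $n\leq2$, this holds for every odd $m\geq1$.
\end{theorem}

Thus the odd half of Conjecture \ref{conj} has at most $O(\log n)$ exceptions for each root system of rank $n$. We do not prove that there are none: the range $m<C\log(n+1)$ is left open for $n\geq3$. We have not computed $C$, because finitely many root systems are treated by a qualitative argument.

The closest earlier result is Onodera's formula \cite{Onodera} for the leading coefficient when $\Phi=A_2$, which is reproved in \cite[Section~5]{Au}. In general, Au \cite{Au} expresses this coefficient through Hurwitz zeta values with undetermined rational coefficients, which does not decide whether it vanishes. Explicit values in rank two are given in \cite{Au2}, and further vanishing theorems appear in \cite{AO,RS}. To our knowledge, equality at infinitely many odd integers was not known for any irreducible $\Phi$ of rank at least three.

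To describe the proof, let $\lambda_i$ be the fundamental weights and $\alpha_i^\vee$ the simple coroots. We use the coordinates $x=\sum x_i\lambda_i$ and $\mu=\sum\mu_i\alpha_i^\vee$, so that $(x,\mu)=\sum x_i\mu_i$. Put
$$\Pi(x):=\prod_{\alpha>0}(x,\alpha^\vee),\qquad F_k(\mu):=\int_{(0,\infty)^n}\Pi(x)^ke^{-(x,\mu)}dx,\qquad Q^+:=\{\mu:\mu_1,\dots,\mu_n\in\mathbb{Z}_{\geq1}\}.$$
By Weyl's dimension formula, $\zeta_\Phi(s)$ has the same zeros as
$$\xi_\Phi(s):=\sum_{x_1,\dots,x_n\geq1}\Pi(x)^{-s}=\Pi(\lambda_1+\cdots+\lambda_n)^{-s}\zeta_\Phi(s).$$

\begin{proposition}\label{leading}
Let $\Phi$ be irreducible with $n\geq2$. There is a function $a:Q^+\to\mathbb{Q}$ with finitely many values, defined in \eqref{defa}, such that
$$L(k):=\sum_{\mu\in Q^+}a(\mu)F_k(\mu),\qquad k>0,$$
satisfies, for every odd $m\geq1$,
$$\lim_{s\to-m}\frac{\xi_\Phi(s)}{(s+m)^\delta}=\ii^{\,rm+n-\delta}\,\frac{2^n\pi^\delta}{(2\pi)^{rm+n}}\Bigl(\prod_{d_j\text{ even}}\frac2{d_j}\Bigr)L(m).$$
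Here $d_1,\dots,d_n$ are the degrees of the Weyl group.
\end{proposition}

The difficulty is that $a(\mu)$ takes both signs, already in rank three (Remark \ref{negative}). For a fixed $\Phi$, we exclude cancellation at large $k$ by studying $L(k)$ as $k\to0$. For the classical families we show, uniformly in the rank, that the term with
$$\eta:=\alpha_1^\vee+\cdots+\alpha_n^\vee$$
dominates. This requires an evaluation of $a(\eta)$ and a matching upper bound for the other coefficients.

Section 2 derives a series for $\xi_\Phi(s)$ and proves Proposition \ref{leading}, assuming a lemma proved in Section 4. Section 3 deduces Theorem \ref{main} from two propositions. The first is proved in Section 5, and the second in Sections 6 and 7.

\section{A series representation of $\zeta_\Phi(s)$}

From now on $\Phi$ is irreducible with $n\geq2$, unless stated otherwise. We refer to \cite{Humphreys} for standard facts on the Weyl group $W$ and its length function $l$. We use the following notation.
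\begin{itemize}
\item $\mathcal C:=\{\mu:\mu_1,\dots,\mu_n>0\}$ and $[n]:=\{1,\dots,n\}$.
\item For $J\subset[n]$, the parabolic subsystem $\Phi_J$ has simple roots $\Delta_J$, Weyl group $W_J$ and $r_J$ positive roots. The longest element of $W_J$ is $w_J$, and $w_0:=w_{[n]}$.
\item $W^J$ is the set of shortest representatives of $W/W_J$.
\item $Z_J:=\sum_{w\in W_J}t^{l(w)}w$ and $Z^J:=\sum_{w\in W^J}t^{l(w)}w$, in the group algebra $\mathbb{Q}(t)[W]$.
\item $P_J(t):=\sum_{w\in W_J}t^{l(w)}$.
\end{itemize}
We drop the subscript when $J=[n]$. Then $Z=Z^JZ_J$ and $P(t)=\prod_j(1-t^{d_j})/(1-t)$.

The group $W$ acts on functions by $(wf)(\mu)=f(w^{-1}\mu)$. For finitely supported functions put $\la f,g\ra=\sum f(\mu)g(\mu)$. Each $Z_J$ is symmetric for this pairing, and is invertible over $\mathbb{Q}(t)$ because it equals $1$ at $t=0$. For $X$ in the group algebra and a finite set $S$, let $X_S$ be the matrix $(\la1_\mu,X1_\nu\ra)_{\mu,\nu\in S}$.

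The element $Z$ was studied by Zagier \cite{Zagier2}, Varchenko \cite{Varchenko}, and Bo\.zejko and Speicher \cite{BS}. We need the leading term of its inverse at $t=-1$.

\begin{lemma}\label{key}
(a) The limit $H_J:=\lim_{t\to-1}(1-t^2)^{|J|}Z_J^{-1}$ exists and is positive semidefinite. With $\epsilon_J:=(-1)^{|J|+r_J}$, we have $H_\varnothing=1$ and, for $J\neq\varnothing$,
\begin{equation}\label{rec}
H_J=\frac1{r_J}\sum_{i\in J}H_{J-\{i\}}(1+\epsilon_Jw_J)=\frac1{2r_J}\sum_{i\in J}(1+\epsilon_Jw_J)H_{J-\{i\}}(1+\epsilon_Jw_J).
\end{equation}
(b) Put $\|f\|_J:=\la f,H_Jf\ra^{1/2}$. If $f$ is real and has finite support contained in $\mathcal C$, then
$$\|f\|_J\leq(2r^3)^{(n-|J|)/2}\|f\|_{[n]}.$$
\end{lemma}

On $W_J$-invariant functions $Z_J$ acts by the scalar $P_J(t)$. So on such functions
\begin{equation}\label{trivial}
H_J=\begin{cases}4^{|J|}/|W_J|&\text{if all degrees of }W_J\text{ are even},\\0&\text{otherwise}.\end{cases}
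\end{equation}

The sets $S=W\mu\cap Q^+$ with $\mu\in Q^+$ partition $Q^+$; we call them \textit{blocks}. Lemma \ref{key}(b) with $J=\varnothing$ shows that $H_S$ is positive definite. We define functions $b(\cdot,t)$ and $a$ on $Q^+$, block by block, by
\begin{equation}\label{defa}
b(\cdot,t):=\bigl((Z^{-1})_S\bigr)^{-1}\mathbf 1,\qquad a:=(H_S)^{-1}\mathbf 1=\lim_{t\to-1}\frac{b(\cdot,t)}{(1-t^2)^n},
\end{equation}
where $\mathbf 1$ is the all-ones vector. The rational function $b(\mu,t)$ depends only on the stabilizer of $\mu$ and on the set $\{w:w\mu\in Q^+\}$. Hence only finitely many such functions occur.

The substitution $x_i\mapsto x_i/\mu_i$ gives
\begin{equation}\label{decay}
F_k(\eta)\prod_i\mu_i^{-1-rk}\leq F_k(\mu)\leq F_k(\eta)\prod_i\mu_i^{-1-k},\qquad\mu\in Q^+,\ k>0.
\end{equation}
So $L(k)$ and the next series converge absolutely.

\begin{proposition}\label{series}
Let $t=e^{\pi\ii s}$. As meromorphic functions on $\Re(s)<0$,
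$$P(t)\,\xi_\Phi(s)=\ii^n(2\pi)^{rs-n}e^{-\pi\ii rs/2}\sum_{\mu\in Q^+}b(\mu,t)F_{-s}(\mu).$$
\end{proposition}

\begin{proof}
We use two known results. The first is the integral representation \cite[Proposition~2.2]{Au}, which goes back to Komori, Matsumoto and Tsumura \cite{KMT}. For $\Re(s)>1$,
\begin{equation}\label{intrep}
P(t)\,\xi_\Phi(s)=\frac{(2\pi)^{rs}e^{\pi\ii rs/2}}{\Gamma(s)^r}\int_{[0,1]^{r-n}}\prod_{\alpha>0}\zeta(1-s,f_\alpha(y))\,dy.
\end{equation}
Here $y$ is indexed by the non-simple positive roots, $f_\alpha(y)=y_\alpha$ for these roots, and $f_{\alpha_i}(y)$ is the fractional part of $-\sum_\alpha(\lambda_i,\alpha^\vee)y_\alpha$. The second is a case of Atiyah's theorem \cite{Atiyah}: if a polynomial $f$ is positive in the interior of a simplex $\Sigma$, then $1_\Sigma f^s$ continues meromorphically to $s\in\mathbb{C}$ as a distribution.

\textit{Step 1: unfolding.} For $\Re(s)>1$ put
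$$T_s(\mu):=\frac1{\Gamma(s)^r}\int_{\{u\geq0\,:\,\sum u_\alpha\alpha^\vee=\mu\}}\ \prod_{\alpha>0}u_\alpha^{s-1}\prod_{\alpha>0\text{ not simple}}du_\alpha.$$
This function of $\mu$ is continuous and vanishes outside $\mathcal C$.

Triangulate the cube so that all $f_\alpha$ are affine on each simplex $\Sigma$. For $j\in\mathbb{Z}_{\geq0}^r$, the vector $\sum(j_\alpha+f_\alpha(y))\alpha^\vee$ is a constant element of $Q^+$ as $y$ runs over $\Sigma$. The sets $j+f(\Sigma)$ that give a fixed $\mu\in Q^+$ tile the polytope in $T_s(\mu)$. Thus $\Gamma(s)^rT_s(\mu)$ is the finite sum of the corresponding integrals
$$\int_\Sigma\prod_\alpha(j_\alpha+f_\alpha)^{s-1}dy,$$
and it continues meromorphically in $s$.

Fix $\Sigma$ and the set $A=\{\alpha:j_\alpha=0\}$. For $\Re(s)<0$, the sum of $\prod_{\alpha\notin A}(j_\alpha+f_\alpha)^{s-1}$ over all such $j$ converges to $\prod_{\alpha\notin A}\zeta(1-s,1+f_\alpha)$. The convergence is absolute and uniform near $\Sigma$, together with all derivatives. We may therefore apply the distribution $1_\Sigma\prod_{\alpha\in A}f_\alpha^{s-1}$ term by term. Since $\zeta(1-s,f)=f^{s-1}+\zeta(1-s,1+f)$, continuing \eqref{intrep} gives
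\begin{equation}\label{unfold}
P(t)\,\xi_\Phi(s)=(2\pi)^{rs}e^{\pi\ii rs/2}\sum_{\mu\in Q^+}T_s(\mu)
\end{equation}
for $\Re(s)<0$ outside a discrete set, with absolute convergence.

\textit{Step 2: Fourier transform.} Let $\mathcal T_s$ be the push-forward of $\prod_\alpha(u_\alpha)_+^{s-1}/\Gamma(s)$ under $u\mapsto\sum u_\alpha\alpha^\vee$. This is an entire family of tempered distributions, equal to the function $T_s$ for $\Re(s)>1$. For $\Re(s)<0$ its Fourier transform is
$$\int\mathcal T_s(\mu)e^{-\ii(x,\mu)}d\mu=\prod_{\alpha>0}\bigl(\ii(x,\alpha^\vee)\bigr)^{-s}=e^{-\pi\ii rs/2}(Z\phi)(x),$$
where $\phi=\Pi^{-s}$ on the dominant chamber and $\phi=0$ elsewhere. Indeed, exactly $l(w)$ positive roots are negative on the image of that chamber under $w$. Fourier inversion gives
$$Z^{-1}\mathcal T_s=e^{-\pi\ii rs/2}(2\pi)^{-n}\lim_{\varepsilon\downarrow0}F_{-s}(\varepsilon\eta-\ii\mu).$$
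The function $F_{-s}$ is holomorphic where $\Re(\mu)\in\mathcal C$, and is homogeneous of degree $rs-n$. For $\mu\in\mathcal C$ we can rotate $\mu+\ii\varepsilon\eta$ by the angle $-\pi/2$ inside this domain. Hence, on $\mathcal C$,
\begin{equation}\label{fourier}
Z^{-1}\mathcal T_s=(\ii/2\pi)^nt^{-r}F_{-s}.
\end{equation}

\textit{Step 3: evaluation at lattice points.} We have
$$F_{-s}(\mu)=\Gamma(n-rs)\int_{x_i>0,\ \sum x_i=1}\Pi(x)^{-s}(x,\mu)^{rs-n}dx_1\cdots dx_{n-1}.$$
By Atiyah's theorem, $F_{-s}$ is meromorphic in $s$ with values in $C^\infty(\mathcal C)$. So \eqref{fourier} persists for $\Re(s)>1$, outside a discrete set. There both sides are continuous, and the identity holds at every point of $\mathcal C$. As $T_s$ vanishes outside $\mathcal C$, we obtain
$$(Z^{-1})_S\,T_s|_S=(\ii/2\pi)^nt^{-r}F_{-s}|_S$$
for every block $S$. This is an identity of meromorphic functions of $s$. Invert the symmetric matrix $(Z^{-1})_S$, sum over $S$, and substitute into \eqref{unfold}.
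\end{proof}

\begin{proof}[Proof of Proposition \ref{leading}]
As $s\to-m$ we have $1+t\sim-\pi\ii(s+m)$ and
$$\frac{(1-t^2)^n}{P(t)}\sim2^n(1+t)^\delta\prod_{d_j\text{ even}}\frac2{d_j}.$$
Now apply Proposition \ref{series} and \eqref{defa}. The limit can be taken term by term, by \eqref{decay} and the finiteness of the set of functions $b(\mu,\cdot)$.
\end{proof}

\section{Two propositions and deduction of Theorem \ref{main}}

\begin{proposition}\label{eventual}
For every irreducible $\Phi$ with $n\geq2$, we have $L(k)\neq0$ for all sufficiently large real $k$.
\end{proposition}

When $\Phi$ is classical, we realize the coroot system $\Phi^\vee$ in the standard way in $\mathbb{R}^N$, with basis $e_1,\dots,e_N$. Here $N=n+1$ in type $A_n$, and $N=n$ otherwise.

\begin{proposition}\label{bounds}
There is an absolute constant $C_1$ such that, for every classical $\Phi$ with $n\geq5$:
\begin{enumerate}
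\item[(a)] if $\mu\in Q^+$ has $K$ nonzero coordinates in the basis $(e_p)$, then $|a(\mu)|\leq n^{C_1K}\,n!/4^n$;
\item[(b)] $a(\eta)\geq n!/4^n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The order and $\delta$ are both additive over irreducible components, and the case $A_1$ is classical. By Proposition \ref{leading}, it remains to show that $L(m)\neq0$ for irreducible $\Phi$ with $n\geq2$.

Let $\Phi$ be classical with $n\geq5$. Suppose that $\mu\in Q^+$ has $d\geq1$ indices with $\mu_i\geq2$. Since $\mu=\eta+\sum(\mu_i-1)\alpha_i^\vee$ and $\eta$ is a coroot, we have $K\leq2+2d\leq4d$. Proposition \ref{bounds} and \eqref{decay} give
$$\left|\frac{L(m)}{a(\eta)F_m(\eta)}-1\right|\leq\bigl(1+n^{4C_1}(\zeta(m+1)-1)\bigr)^n-1\leq\exp\bigl(2^{1-m}n^{4C_1+1}\bigr)-1.$$
Thus $L(m)>0$ once $2^m\geq4n^{4C_1+1}$. Only finitely many irreducible root systems remain, and Proposition \ref{eventual} covers them after enlarging $C$.

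Finally let $n=2$ and $\mu\in Q^+$. If $s_1,s_2$ are the simple reflections, \eqref{rec} gives $rH_S=(2+s_1+s_2)_S$. The elements $w$ with $w\mu\in\mathcal C$ form a path in the Cayley graph of the dihedral group $W$, say with $p$ vertices. The values $a_1,\dots,a_p$ of $a(w\mu)$ along it satisfy
$$a_{j-1}+2a_j+a_{j+1}=r,\qquad a_0=a_{p+1}=0.$$
Hence $a_j=\frac r4(1-(-1)^jh(j))$, where $h$ is affine with $h(0)=1$ and $h(p+1)=\pm1$. So $a\geq0$ and $a\not\equiv0$, and $L(m)>0$ for all $m\geq1$.
\end{proof}

\section{Proof of Lemma \ref{key}}

\textit{Step 1: the recursion.} We follow the inversion method of \cite{BS}. By induction on the rank, allowing reducible systems, it suffices to treat $J=[n]$. An element $w$ lies in $W^J$ exactly when $w\Delta_J$ is positive. Hence $\sum_J(-1)^{|J|}Z^J=t^rw_0$. Multiplying on the left by $Z^{-1}$ and rearranging, we get
$$(1-t^{2r})Z^{-1}=\sum_{J\neq[n]}(-1)^{n-1-|J|}Z_J^{-1}\bigl(1+(-1)^nt^rw_0\bigr).$$
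Multiply by $(1-t^2)^{n-1}$ and let $t\to-1$. This gives the existence of $H$ and the first formula in \eqref{rec}. Conjugation by $w_0$ permutes the $H_{[n]-\{i\}}$, so the second formula follows. It shows that $H$ is positive semidefinite, which proves (a).

\textit{Step 2: the inequality.} For $|J|=j<n$ and $I=J\cup\{i\}$ with $i\notin J$, formula \eqref{rec} gives
\begin{equation}\label{move}
H_Jw_J=\epsilon_JH_J,\qquad\|f+\epsilon_Iw_If\|_J\leq R:=\sqrt{2r}\max_{|I'|=j+1}\|f\|_{I'}.
\end{equation}
We claim that if $w\Delta_{J'}=\Delta_J$, then $\|f\pm wf\|_J\leq l(w)R$ for a suitable sign. We induct on $l(w)$, using a factorization familiar from \cite{Howlett}. The case $w=1$ is clear.

If $w\neq1$, choose $i$ with $w\alpha_i<0$. Then $i\notin J'$. Put $I=J'\cup\{i\}$ and $v=w_Iw_{J'}$. Since $w\alpha_i$ is not in the span of $\Delta_J$, the element $w$ sends every positive root of $\Phi_I-\Phi_{J'}$ to a negative root. These are exactly the inversions of $v$. So $w=w'v$ with $l(w')<l(w)$. Moreover, $v\Delta_{J'}=\Delta_{J''}$ for some $J''\subset I$, and then $v=w_{J''}w_I$ and $w'\Delta_{J''}=\Delta_J$. Since $w'$ conjugates $H_{J''}$ to $H_J$, \eqref{move} gives
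$$\|w'f+\epsilon_I\epsilon_{J''}wf\|_J=\|f+\epsilon_I\epsilon_{J''}vf\|_{J''}=\|f+\epsilon_Iw_If\|_{J''}\leq R.$$
The claim follows from the triangle inequality.

Apply it to $w=w_Jw_0$, and fix $i\notin J$. The function $f$ is supported where $\mu_i>0$, and $wf$ is supported where $\mu_i<0$. Since $W_J$ preserves $\mu_i$, we have $\la f,H_Jwf\ra=0$. Hence $\|f\|_J\leq\|f\pm wf\|_J\leq rR$. Descending induction on $j$ proves (b).\qed

\section{Proof of Proposition \ref{eventual}}

We first compute $a(\mu)$ when the $\mu_i$ have very different sizes. Fix a large number $R$. For a permutation $\pi$ of $[n]$, let
$$Q_\pi:=\{\mu\in Q^+:\mu_{\pi(j)}>R\mu_{\pi(j+1)}\text{ for }1\leq j<n\}.$$
Let $\rho_j$ be the number of positive roots of $\Phi_{\{\pi(1),\dots,\pi(j)\}}$, with $\rho_0=0$.

\begin{lemma}\label{corner}
If $R$ is large enough in terms of $\Phi$, then
$$b(\mu,t)=P(t)\prod_{j=1}^n(1-t^{\rho_j-\rho_{j-1}}),\qquad\mu\in Q_\pi.$$
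The function $a$ is a nonnegative constant on each $Q_\pi$, and is positive on at least one of them.
\end{lemma}

\begin{proof}
Call $\mu$ \textit{generic} if $(w\lambda_i,\mu)\neq0$ for all $w$ and $i$. Let $\chi_J$ be the indicator function of $\{\mu:\mu_i<0\text{ for all }i\notin J\}$. On generic vectors define
\begin{equation}\label{faces}
c(\mu):=\sum_J(-1)^{n-|J|}(Z^J\chi_J)(\mu)=\sum_\sigma(-1)^{\dim\sigma}t^{d(\sigma)}.
\end{equation}
Here $\sigma$ runs over the faces of Weyl chambers, including $\{0\}$, on all of whose edges $\mu$ is negative. The exponent $d(\sigma)$ counts the positive roots that are negative on the relative interior of $\sigma$. Alternating sums of this kind occur in the theory of discrete series characters \cite{GKM}.

In the first sum, the terms belonging to a fixed $w$ cancel unless, for every $i$, the root $w\alpha_i$ has the same sign as $(w^{-1}\mu)_i$. In that case $\mu=\sum_i(w^{-1}\mu)_i\,w\alpha_i^\vee$ is a positive combination of $n$ independent positive coroots. So $c$ vanishes outside $\mathcal C$. Also $\chi_J$ is $W_J$-invariant, so
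$$Z^{-1}c=\sum_J(-1)^{n-|J|}\chi_J/P_J(t),$$
which equals $1/P(t)$ on $\mathcal C$. Therefore $b(\mu,t)=P(t)c(\mu)$ for generic $\mu\in Q^+$.

Let $\mu\in Q_\pi$, $i=\pi(n)$ and $J=[n]-\{i\}$. Write $\mu=\bar\mu+\mu_i\alpha_i^\vee$ and $\mu'=\bar\mu-\mu_i\alpha_i^\vee$. For large $R$ and $\lambda$ on an edge of a chamber, the sign of $(\lambda,\mu)$ is that of the first nonzero number $(\lambda,\alpha^\vee_{\pi(j)})$. Hence $\mu$ and $\mu'$ are generic, and they have the sign of $\bar\mu$ on all edges except those through $\pm\lambda_i$.

The faces containing $\lambda_i$ project bijectively onto the faces for $\Phi_J$, with $d$ unchanged and dimension lowered by one. The same holds for $-\lambda_i$, except that $d$ drops by $r-r_J$. Let $c_J$ be the function \eqref{faces} for $\Phi_J$. Since $\mu'\notin\mathcal C$,
$$c(\mu)=c(\mu)-c(\mu')=(1-t^{r-r_J})c_J(\bar\mu).$$
This argument did not use irreducibility, so induction gives the product formula.

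Letting $t\downarrow-1$, we see that $a\geq0$ on $Q_\pi$. As $P(t)$ has order $n-\delta$ at $-1$, we have $a>0$ if exactly $\delta$ of the increments $\rho_j-\rho_{j-1}$ are even. The following choices achieve this.
\begin{itemize}
\item For $A_n$ take the increments $1,2,\dots,n$. For $B_n$ and $C_n$ take $1,3,\dots,2n-1$.
\item For $G_2$ take $1,5$. For $F_4$ take $1,3,5,15$.
\item For $D_n$ start from $D_2=A_1\times A_1$ and use $D_k\subset D_k\times A_1\subset D_{k+2}$, with increments $1$ and $4k+1$. If $n$ is odd, finish with $D_{n-1}\subset D_n$, with increment $2n-2$.
\item For $E_6,E_7,E_8$ extend the chains for $D_5,D_6,E_7$, with increments $16,33,57$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{small}
$L(k)>0$ for all sufficiently small $k>0$.
\end{lemma}

\begin{proof}
If $\mu\in Q^+$ lies in no $Q_\pi$, then two of its coordinates are within a factor $R$ of each other. The sum of $\prod\mu_i^{-1-k}$ over such $\mu$ is $O(k^{1-n})$ as $k\to0$. By symmetry it follows that, for each $\pi$,
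$$\sum_{\mu\in Q_\pi}\prod_i\mu_i^{-1-rk}=\frac{\zeta(1+rk)^n}{n!}+O(k^{1-n}).$$
Since $F_k(\eta)\to1$, Lemma \ref{corner} and \eqref{decay} give $L(k)\geq c_0k^{-n}-O(k^{1-n})$ with $c_0>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eventual}]
Let $\Sigma_\mu$ be the open simplex $\{x:x_i>0,\ (x,\mu)=1\}$, and let $v_\mu(u)$ be the volume of $\{x\in\Sigma_\mu:\Pi(x)>u\}$. With a suitable normalization of the volume,
$$F_k(\mu)=k\,\Gamma(rk+n)\int_0^\infty u^{k-1}v_\mu(u)\,du.$$

On $\Sigma_\mu$ the function $\log\Pi$ has negative definite Hessian and tends to $-\infty$ at the boundary. So $\Pi$ has a single critical point $x^*$, a nondegenerate maximum, with value $\Pi_\mu$ say. In polar coordinates $x=x^*+\rho\omega$, the function $\sqrt{\Pi_\mu-\Pi(x)}$ is analytic in $(\rho,\omega)$, including at $\rho=0$, and has positive $\rho$-derivative. By the implicit function theorem, $v_\mu(u)$ is an analytic function of $\sqrt{\Pi_\mu-u}$ for $0<u\leq\Pi_\mu$. It vanishes for $u\geq\Pi_\mu$.

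As in \eqref{decay}, $\Pi_\mu\leq\Pi_\eta/\prod\mu_i$. So the sum $v:=\sum a(\mu)v_\mu$ has finitely many nonzero terms on each interval $[\varepsilon,\infty)$. By \eqref{decay} it is integrable, and
$$L(k)=k\,\Gamma(rk+n)\int_0^\infty u^{k-1}v(u)\,du,\qquad k>0.$$
Lemma \ref{small} shows that $v\not\equiv0$. Let $u_0=\sup\{u:v(u)\neq0\}$. Just to the left of $u_0$, the function $v$ is a nonzero convergent power series in $\sqrt{u_0-u}$. It therefore has a constant strict sign on some interval $(u_1,u_0)$.

Fix $u_2\in(u_1,u_0)$. The integral over $(u_1,u_0)$ has absolute value at least a positive constant times $u_2^k$. The integral over $(0,u_1)$ is $O(u_1^k)$. Hence $L(k)\neq0$ for large $k$.
\end{proof}

\begin{remark}\label{negative}
For $\Phi^\vee=B_3$ and $\mu=4e_1+e_2-2e_3$, formula \eqref{faces} gives
$$c(\mu)=(1-t)^3(1+3t+4t^2+5t^3+4t^4+3t^5+t^6).$$
This is negative at $t=-1$, so $a(\mu)<0$. Thus termwise positivity cannot settle the small values of $m$.
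\end{remark}

\section{Proof of Proposition \ref{bounds} (upper bound)}

We write a vector of $\mathbb{R}^N$ as the word formed by its coordinates, and denote the letter $0$ by $z$. Finitely supported functions then become noncommutative polynomials. For a nonzero letter $y$, define
$$y_0:=y,\qquad y_{b+1}:=y_bz+(-1)^bzy_b,\qquad g_b:=\frac1{\lfloor b/2\rfloor!\,\lceil b/2\rceil!}.$$
Note that
\begin{equation}\label{ybasic}
y_{b+2}=y_bz^2-z^2y_b,\qquad\frac{2^b}{(b+1)!}\leq g_b\leq\frac{2^b}{b!}.
\end{equation}
We write $\phi^{\otimes2}$ for the operator $f\mapsto\la f,\phi\ra\phi$.

\begin{lemma}\label{oneletter}
On the span of the permutations of $yz^b$, the element $H$ of the symmetric group $\mathfrak S_{b+1}$ acts as $g_b\,y_b^{\otimes2}$.
\end{lemma}

\begin{proof}
We induct on $b$, the case $b=0$ being clear. By \eqref{trivial}, the element $H$ of $\mathfrak S_p$ multiplies $z^p$ by $1$ if $p=1$, by $2$ if $p=2$, and by $0$ if $p\geq3$. So the sum of $H_J$ over the maximal proper parabolic subgroups of $\mathfrak S_{b+1}$ acts as
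$$g_{b-1}\bigl((y_{b-1}z)^{\otimes2}+(zy_{b-1})^{\otimes2}\bigr)+2g_{b-2}\bigl((y_{b-2}z^2)^{\otimes2}+(z^2y_{b-2})^{\otimes2}\bigr),$$
where $g_{-1}:=0$. The sign in \eqref{rec} is $\epsilon=(-1)^{b(b-1)/2}$, and $w_0$ reverses words. Reversal multiplies $y_j$ by $(-1)^{j(j-1)/2}$. Hence $1+\epsilon w_0$ sends each of the four displayed polynomials to $\pm y_b$. The lemma follows from \eqref{rec} and the identity $\binom{b+1}2g_b=g_{b-1}+2g_{b-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}(a)]
Let $S$ be the block of $\mu$, and let $f$ be supported on $S$ with $\|f\|_{[n]}=1$. Fix $\nu\in S$, with nonzero letters $y^{(1)},\dots,y^{(K)}$ in this order. We shall bound $f(\nu)$. All implied constants are absolute. For $b\in\mathbb{Z}_{\geq0}^{K+1}$ put
$$\phi_b:=y^{(1)}_{b_1}\cdots y^{(K)}_{b_K}z^{b_{K+1}},\qquad\omega(b):=\prod_{j=1}^{K+1}\lfloor b_j/2\rfloor!.$$

\textit{Step 1.} We claim that, when $\sum b_j=N-K$,
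\begin{equation}\label{test}
|\la f,\phi_b\ra|\leq n^{O(K)}\omega(b).
\end{equation}
In type $A$ no word of $S$ ends with $z$, so there we may assume $b_{K+1}=0$. Choose $J$ with
$$W_J=\mathfrak S_{b_1+1}\times\cdots\times\mathfrak S_{b_K+1}\times W',$$
where $W'$ acts on the last $e$ coordinates. In type $A$ take $e=0$. In types $B$ and $C$ take $e=b_{K+1}$ and $W'=W(B_e)$. In type $D$ take $e=2\lfloor b_{K+1}/2\rfloor$ and $W'=W(D_e)$. Then $n-|J|\leq K+1$, and all degrees of $W'$ are even. By Lemma \ref{oneletter} and \eqref{trivial},
$$\|f\|_J^2\geq\frac{2^e}{e!}\,g_{b_1}\cdots g_{b_K}\la f,\phi_b\ra^2\geq N^{-K-1}\omega(b)^{-2}\la f,\phi_b\ra^2.$$
Lemma \ref{key}(b) now gives \eqref{test}.

\textit{Step 2.} No word of $S$ begins with $z$. Modulo words beginning with $z$, we shall write $\nu=\sum c_b\phi_b$ with small \textit{cost} $\sum|c_b|\omega(b)$.

Delete pairs $z^2$ from $\nu$ until none remain. Let $p$ be the number of pairs deleted, so that $N/2-K\leq p\leq N/2$. The resulting word has at most $K$ letters $z$. We expand it from right to left using $zy_b=\pm(y_{b+1}-y_bz)$. This gives a signed sum of at most $(K+1)^K$ polynomials $\phi_b$ with $\sum b_j\leq K$, of cost at most $(K+1)^KK!$.

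Now restore the pairs. Let $\theta_j$ insert $z^2$ after the $j$-th nonzero letter, and let $\theta_0$ insert it at the beginning. By \eqref{ybasic}, applying $\theta_i-\theta_{i-1}$ to $\phi_b$ raises $b_i$ by $2$. Applying $\theta_K$ raises $b_{K+1}$ by $2$. We use the identity
$$2\theta_j=\theta_0+\sum_{1\leq i\leq j}(\theta_i-\theta_{i-1})-\sum_{j<i\leq K}(\theta_i-\theta_{i-1})+\theta_K,$$
and discard its first term, which produces words beginning with $z$. The $k$-th insertion then multiplies the cost by at most
$$\max_b\ \frac12\sum_{i=1}^{K+1}\bigl(\lfloor b_i/2\rfloor+1\bigr)\leq\frac{k+2K}2.$$
The final cost is therefore at most $n^{O(K)}2^{-p}p!\leq n^{O(K)}2^{-N/2}\lfloor N/2\rfloor!$.

\textit{Step 3.} By \eqref{test} and \eqref{ybasic}, $f(\nu)^2\leq n^{O(K)}n!/4^n$. Since $|S|\leq(2N)^K$, the operator norm of $(H_S)^{-1}$ is at most $n^{O(K)}n!/4^n$. A bound of the same form follows for the entries of $(H_S)^{-1}\mathbf 1$.
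\end{proof}

\section{Proof of Proposition \ref{bounds} (lower bound)}

In this section, types refer to $\Phi^\vee$.

\subsection{Types $A$ and $B$}
Here $\eta=e_1-e_{n+1}$ or $\eta=e_1$, and its block is $\{\eta\}$. The function $H_{[n]-\{i\}}w_01_\eta$ is supported where $\mu_i<0$. So \eqref{rec} gives
$$\frac r{a(\eta)}=\sum_{i=1}^n\la1_\eta,H_{[n]-\{i\}}1_\eta\ra.$$
By Lemma \ref{oneletter} and \eqref{trivial}, the $i$-th term is $g_{i-1}g_{n-i}$ in type $A$ and $g_{i-1}2^{n-i}/(n-i)!$ in type $B$. By \eqref{ybasic}, the sum is at most $4^{n-1}/(n-1)!$. Hence $a(\eta)\geq n!/4^n$.

\subsection{Linear relations in types $C$ and $D$}
Put $\kappa=1$ in type $C$ and $\kappa=0$ in type $D$, and let $M=n-1+\kappa$. Then $\eta=e_1+e_M$. Its orbit is $\{\pm e_i\pm e_j:i<j\}$, and its block is $S=\{e_1+e_j:2\leq j\leq M\}$. Define
$$f_t:=\bigl((Z^{-1})_S\bigr)^{-1}1_\eta,\qquad f:=(H_S)^{-1}1_\eta,\qquad U_t:=Z^{-1}f_t,\qquad U:=Hf=\lim_{t\to-1}U_t,$$
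where $f_t$ and $f$ are extended by zero to the orbit. Then $U_t=1_\eta$ on $S$, and $a(\eta)=\sum_\nu f(\nu)$.

By \eqref{rec}, $w_0U=(-1)^{n+r}U$. In type $D$, the function $U$ is also invariant under the diagram automorphism $e_n\mapsto-e_n$. So $U$ is an odd function in type $D_n$ with $n$ odd, and an even function otherwise.

For every function $\tilde g$ on the orbit,
\begin{equation}\label{adjoint}
\la Z^J\tilde g,U_t\ra=\la Z_J^{-1}\tilde g,f_t\ra.
\end{equation}
This yields linear relations for $U$. They are analogues of the Kleiss--Kuijf and Bern--Carrasco--Johansson relations for scattering amplitudes, and \eqref{rec} is an analogue of the Berends--Giele recursion; see \cite{FMM}.

Fix $k\in\{1,2,3\}$ and write $\bar p:=n-p$. Let $\lambda$ run over $W\lambda_k$, that is, over the vectors $\sum_{h=1}^ks_he_{p_h}$ with $p_1<\cdots<p_k$ and $s_h=\pm1$. The number of positive roots that are negative on $\lambda$ is
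\begin{equation}\label{dlambda}
d(\lambda)=\sum_h(p_h-h)+\sum_{h:\,s_h=-1}(2\bar p_h+\kappa-k+h).
\end{equation}
Let $\nu^\lambda$ be the word $\nu$ with the positions $p_1,\dots,p_k$ deleted. We write $\nu>0$ if $\nu=e_i\pm e_j$ with $i<j$.

\begin{lemma}
Let $g$ be a function on words of length $n-k$. In type $D$, assume that $g$ is unchanged when the last letter is negated. Then
\begin{gather}
\sum_\nu\ \sum_{(\lambda,\nu)=1}(-1)^{d(\lambda)}g(\nu^\lambda)U(\nu)=0,\tag{R1}\\
\sum_{\nu>0}\ \sum_{(\lambda,\nu)=0}t^{d(\lambda)}g(\nu^\lambda)U_t(\nu)=0.\tag{R2}
\end{gather}
If $k\in\{1,2\}$ in type $C$, or $k\in\{2,3\}$ in type $D$, then also
\begin{equation}
\sum_{\nu>0}\ \sum_{(\lambda,\nu)=0}(-1)^{d(\lambda)}\bigl(d(-\lambda)-d(\lambda)\bigr)g(\nu^\lambda)U(\nu)=0.\tag{R3}
\end{equation}
\end{lemma}

\begin{proof}
Take $J=[n]-\{k\}$. If $w\in W^J$ and $\lambda=w\lambda_k$, then $l(w)=d(\lambda)$. The last $n-k$ letters of $w^{-1}\nu$ form $\nu^\lambda$, up to the sign of the last letter in type $D$.

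The right side of \eqref{adjoint} is $O(1+t)$. For (R1), take $\tilde g(\nu)=g(\nu^{\lambda_k})$ if $(\lambda_k,\nu)=1$ and zero otherwise, and let $t\to-1$.

For (R2), use instead the condition that $(\lambda_k,\nu)=0$ and $\nu>0$. Then $Z_J^{-1}\tilde g$ vanishes on $S$, so the right side of \eqref{adjoint} is zero. The left side is the stated sum, since $W^J$ preserves the signs of the coroots of $\Phi_J$.

In the cases listed for (R3), $d(\lambda)+d(-\lambda)$ is odd. Pair $\lambda$ with $-\lambda$ in (R2), divide by $1+t$, and let $t\to-1$.
\end{proof}

Put $\omega_i:=U(e_i+e_M)$ for $1\leq i<M$, and $\Omega:=\sum_{i\text{ odd}}\omega_i$.

\begin{lemma}\label{omega}
We have $U(e_i+e_j)=0$ for $i<j<M$, and $\Omega\geq2^{-n}$. In type $D_n$ with $n$ even, $\omega_{2h}=\omega_{2h-1}$. In type $D_n$ with $n$ odd, $\omega_{2h}=0$ and $2\sum_i\bi\,\omega_i=(r-2)\Omega$.
\end{lemma}

\begin{proof}
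Apply (R2) with $k=1$ to the indicator function of $e_q+e_{q'}$, where $q<q'<M$. This gives
$$\sigma_{0,q}\,U_t(e_{q+1}+e_{q'+1})+\sigma_{q,q'}\,U_t(e_q+e_{q'+1})+\sigma_{q',n}\,U_t(e_q+e_{q'})=0,$$
where
$$\sigma_{u,v}:=(1-t)\sum_{u<p\leq v}(t^{p-1}+t^{n+M-p})=t^u(1-t^{v-u})(1+t^{n+M-u-v}).$$
Since $U_t(e_1+e_j)=0$ for $j<M$, induction on $i$ gives $U_t(e_i+e_j)=0$ for $j<M$. Taking $q'=M-1$ then gives
$$\frac{U_t(e_{q+1}+e_M)}{U_t(e_q+e_M)}=-\frac{t^q(1-t^{M-1-q})(1+t^{n+1-q})}{(1-t^q)(1+t^{n+M-q})}.$$
In type $D$ with $q$ odd, this tends to $1$ or $0$ as $t\to-1$, according as $n$ is even or odd. In all cases, the product of two consecutive ratios gives
$$\omega_{2h+1}=\frac{(-\beta_1)_h(-\beta_2)_h}{h!\,(-\beta_3)_h},\qquad\beta_1=\lfloor M/2\rfloor-1,\quad\beta_2=\lceil n/2\rceil-\tfrac12,\quad\beta_3=M-\tfrac12,$$
for $0\leq h\leq\beta_1$, where $(\cdot)_h$ is the rising factorial. The difference $\beta_3-\beta_2$ is an integer, and is at least $\beta_1$. By the Chu--Vandermonde identity,
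$$\Omega=\binom{\beta_3-\beta_2}{\beta_1}\Big/\binom{\beta_3}{\beta_1}\geq2^{-n}.$$

In type $D_n$ with $n$ odd, the recurrence for odd $i$ reads
$$(i+1)(2n-i-2)\,\omega_{i+2}+(\bi-2)(\bi+1)\,\omega_i=0.$$
Summing over $i$ gives $\sum_i(r-2-2\bi)\omega_i=0$.
\end{proof}

For a function $\psi(i,j)$, write
$$\la\psi\ra_\pm:=\sum_{i<j}\psi(i,j)U(e_i\pm e_j),\qquad\la\psi\ra:=\la\psi\ra_++\la\psi\ra_-.$$
In the rest of this section, $x:=(-1)^i$ and $y:=(-1)^j$. Each test function $g$ is zero on the words for which no value is specified. When $\delta=0$, formula \eqref{trivial} gives
\begin{equation}\label{total}
\frac{4^n}{|W|}\,a(\eta)=\sum_\nu U(\nu)=2\la1\ra.
\end{equation}

\subsection{Type $C$}
Here $r=n^2$. In (R3) with $k=1$, a zero at position $p$ has weight $2(-1)^{p-1}(2\bar p+1)$. We have $\sum_{p>q}(-1)^{p-1}(2\bar p+1)=(-1)^q\bar q$. Fix a sign, and take $g(e_i\pm e_j)$ equal to $x$, $y$ and $xy$ in turn. We find that both $\la\cdot\ra_+$ and $\la\cdot\ra_-$ annihilate
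\begin{equation}\label{Crel}
xy(2\bj+1)-1-nx,\qquad xy(2\bi+1)+1+ny,\qquad nxy-x+y.
\end{equation}
Hence they annihilate $xy(2\bi+2\bj+2-r)$.

Relation (R3) with $k=2$, applied to the indicator function of the zero word, gives
$$\la xy(2\bi+2\bj+1)\ra_-=\la xy(2\bi-2\bj-1)\ra_+.$$
By Lemma \ref{omega}, only $j=n$ contributes to $\la\cdot\ra_+$. Therefore $(r-1)\la xy\ra_-=(r-3)\la xy\ra_+$.

Next apply (R1) with $g(\pm e_p)=\pm1$. The cases $k=1$ and $k=2$ show that $\la\cdot\ra_+$ and $\la\cdot\ra_-$ agree on $x+y$ and on $2+2xy+x+y$. So they agree on $1+xy$, and
$$\la1\ra=2\la1\ra_++\frac2{r-1}\la xy\ra_+.$$
Put $\varepsilon=(-1)^n$. The first function in \eqref{Crel} gives $\la1\ra_+=-(n-\varepsilon)\la x\ra_+$, while $\la1-x\ra_+=2\Omega$. By \eqref{total},
$$a(\eta)=\frac{n!}{2^n}\cdot\frac{8\Omega}{n+1-\varepsilon}\Bigl(n-\varepsilon-\frac\varepsilon{r-1}\Bigr)\geq\frac{n!}{4^n}.$$

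\subsection{Type $D$}
Here $r=n(n-1)$. Put $E(i,j):=U(e_i+e_j)+U(e_i-e_j)$. Relation (R2) with $k=1$ and $t=-1$ gives, for $q<q'<n$,
\begin{equation}\label{three}
\begin{split}
\bigl(1-(-1)^q\bigr)E(q+1,q'+1)&+\bigl((-1)^q-(-1)^{q'}\bigr)E(q,q'+1)\\
&+\bigl((-1)^{q'}-(-1)^n\bigr)E(q,q')=0.
\end{split}
\end{equation}
For $k=2$ and deleted positions $p<p'$, summing over the free signs in \eqref{dlambda} gives the following weights, up to a constant factor.
\begin{itemize}
\item In (R1), a nonzero letter $\pm1$ at $p$ and a zero at $p'$ have weight $\pm(-1)^{p+p'}$. The opposite order has weight zero.
\item In (R3), two zeros have weight $(-1)^{p+p'}(2\bar p-1)$.
\end{itemize}

\textit{Case 1: $n$ even.} By \eqref{three}, $E(i,j)=E(i-1,j-1)=E(i,j-1)$ for even $i<j$. Let $\chi$ be the indicator function of the pairs with $i$ and $j$ both odd. It follows that
$$\la1+xy\ra=4\la\chi\ra,\qquad\la x-y-2xy\ra=0.$$
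Apply (R1) with $k=2$ and $g(\pm e_p)=\pm1$ for odd $p$. This gives $\la\chi\ra_-=\la\chi\ra_+$, and $\la\chi\ra_+=\Omega$ by Lemma \ref{omega}. So $\la1+xy\ra=8\Omega$.

Now apply (R3) with $k=2$ and $g(e_i\pm e_j)=xy$. The coefficient of $E(i,j)$ is $-xy\sum(2\bar p-1)$, where $p$ runs over the positions of the first, third, fifth, \dots\ zeros. This equals
$$-xy\Bigl(\frac r2+1-2\lceil\bi/2\rceil-2\lfloor\bj/2\rfloor\Bigr)=\frac12\bigl(xy(2\bi+2\bj-r)+x-y-2xy\bigr).$$
Hence $\la xy(2\bi+2\bj-r)\ra=0$. The same relation for the indicator function of the zero word gives
$$\la xy(2\bi+2\bj-1)\ra=4\la xy\bj\ra_+=0,$$
where we used $\omega_{2h}=\omega_{2h-1}$. Thus $\la xy\ra=0$ and $\la1\ra=8\Omega$. By \eqref{total},
$$a(\eta)=\frac{n!}{2^n}\cdot8\Omega\geq\frac{n!}{4^n}.$$

\textit{Case 2: $n$ odd.} Use \eqref{adjoint} with $J=[n]-\{1\}$ and $\tilde g(\nu)=(e_1,\nu)$. This function is $W_J$-invariant and equals $1$ on $S$. Also
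$$(Z^J\tilde g)(\nu)=\sum_pt^{p-1}(1-t^{2\bar p})(e_p,\nu).$$
Divide by $1-t^2$ and let $t\to-1$. By \eqref{trivial} and Lemma \ref{omega},
\begin{equation}\label{target}
\frac{2^{n-1}}{(n-1)!}\,a(\eta)=\la y\bj-x\bi\ra-2\la y\bj\ra_+=\la y\bj-x\bi\ra-2\Omega.
\end{equation}

By \eqref{three}, $E(i,j)=0$ if $i$ and $j$ are both even. The other pairs fall into triples
\begin{equation}\label{triple}
(q+1,q'+1),\qquad(q,q'+1),\qquad(q,q'),
\end{equation}
with $q$ odd, $q'$ even and $q<q'$. Again by \eqref{three}, the middle value of $E$ is the sum of the outer two. Write $u=n-q$, $v=n-q'$ and
$$[\psi_1,\psi_2]:=\sum_{q,q'}\bigl(\psi_1E(q+1,q'+1)+\psi_2E(q,q')\bigr).$$
If $\psi$ takes the values $c_1,c_2,c_3$ on \eqref{triple}, then $\la\psi\ra=[c_1+c_2,\,c_2+c_3]$. For instance,
$$\la y\bj-x\bi\ra=[3-2v,\,2u+1].$$
We evaluate this with three relations.

First apply (R1) with $k=2$ and $g(\pm e_p)=\gamma(p)$. The terms that delete position $i$ contribute $-[\gamma(q'-1),0]$. Those that delete position $j$ contribute $[0,\gamma(q)]-2\sum_i\gamma(i)\omega_i$. Taking $\gamma(p)=1$ and $\gamma(p)=\bar p$, we get
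\begin{equation}\label{D1}
[-1,1]=2\Omega,\qquad[-v-1,\,u]=(r-2)\Omega.
\end{equation}

Next apply (R3) with $k=2$, and with $g(e_i\pm e_j)=1$ for $i$ and $j$ both odd. The nonzero letters cut the zeros into three runs. For the three pairs in \eqref{triple}, the deleted zeros must lie respectively in the first and second runs, in a single run, and in the second and third runs. The resulting values are $0$, $\ 2u+v-2-r/2$ and $v-u+1$. Hence
\begin{equation}\label{D2}
[4u+2v-4-r,\ 2u+4v-2-r]=0.
\end{equation}

Finally apply (R3) with $k=3$ to the indicator function of the zero word. This gives $\la\rho_1\ra_-+\la\rho_{-1}\ra_+=0$, where
$$\rho_\varepsilon:=xy\Bigl((2\bi+2\varepsilon\bj-1)\sum_{p<i}(-1)^p+\sum_{i<p<j}(-1)^p(2\bar p-1)+\bigl(2\varepsilon(\bi-1)+2\bj-1\bigr)\sum_{p>j}(-1)^p\Bigr).$$
The values of $\rho_1$ on \eqref{triple} are $3u+v-6$, $\ u+v-2$ and $u+3v-2$. The difference $\rho_1-\rho_{-1}$ vanishes for $j=n$, and equals $4(\bi-1)$ for $j=n-1$ and $i$ odd. By Lemma \ref{omega},
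\begin{equation}\label{D3}
[4u+2v-8,\ 2u+4v-4]=\la\rho_1-\rho_{-1}\ra_+=(2r-8)\Omega.
\end{equation}

Subtracting \eqref{D2} from \eqref{D3} gives $[r-4,\,r-2]=(2r-8)\Omega$. With \eqref{D1}, this yields $[1,0]=-2\Omega/(r-3)$. So the right side of \eqref{target} equals
$$2[-v-1,\,u]+[5,1]-2\Omega=2(r-2)\Omega+6[1,0]=\frac{2r(r-5)}{r-3}\,\Omega.$$
Therefore
$$a(\eta)=\frac{n!}{2^n}\cdot4(n-1)\frac{r-5}{r-3}\,\Omega\geq\frac{n!}{4^n}.$$
This completes the proof of Proposition \ref{bounds}(b).\qed

\begin{example}
For $D_5$ we have $\Omega=2/7$, and the last formula gives $a(\eta)=1800/119$. As a check, \eqref{rec} gives
$$H_S=\frac1{1200}\begin{pmatrix}307&31&-11\\31&103&-23\\-11&-23&103\end{pmatrix}$$
on $S=\{e_1+e_2,\,e_1+e_3,\,e_1+e_4\}$. The last entry of $(H_S)^{-1}\mathbf 1$ is indeed $1800/119$.
\end{example}

\end{document}
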